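\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\newtheorem*{defn*}{Definition}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{I}^\flat}
\newcommand{\G}{\mathcal{G}}
\newcommand{\GL}{\mathcal{GL}^\flat}
\newcommand{\CDD}{\mathrm{CDD}}
\newcommand{\Ric}{\mathrm{Ric}}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}

\begin{document}

\title{The Curvature-Dimension-Diameter isoperimetric inequality without minimizers or needle decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of E.~Milman's sharp isoperimetric inequality for weighted $n$-dimensional Riemannian manifolds, for all curvature and diameter bounds and all generalized dimensions $N \in (-\infty,1) \cup [n,\infty]$. Earlier proofs rest on the regularity theory of isoperimetric minimizers or on a needle decomposition of the measure; we use neither. We transport one set optimally onto another, and sort the points between them into two classes by means of the Laplacian of the Kantorovich potential. The flow through one class is bounded by looking backward, the flow through the other by looking forward, and the sum of the two bounds is the desired inequality. Besides Jacobi fields, the only tools are Kantorovich duality, the differentiation theorems of Lebesgue and Rademacher, and the area formula.
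\end{abstract}

\section{Introduction}

Throughout, $(M^n,g)$ is a smooth Riemannian manifold with distance $d$, and $\mu = \Psi \cdot vol_g$ is a probability measure on it. For $n \geq 2$, we take $M$ to be complete and connected, with empty or $C^2$ boundary, and write $M^\circ$ for its interior. We also require geodesic convexity: each pair of points is joined by a solution of the geodesic equation whose length equals their distance. For $n=1$, we allow $M$ to be any subset of $\Real$ containing an open interval $M^\circ$ of full measure. In both cases $\Psi$ is positive and $C^2$ on $M^\circ$.

\begin{defn*}[Curvature-Dimension-Diameter condition]
Let $\rho \in \Real$, $N \in (-\infty,\infty]$ and $D \in (0,\infty]$. The condition $\CDD(\rho,N,D)$ holds if $M^\circ$ has diameter at most $D$, and on $M^\circ$:
\begin{equation} \label{eq:CD}
\Ric_g - \nabla^2 \log \Psi - \frac{1}{N-n} \, d\log\Psi \otimes d\log\Psi \geq \rho g .
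\end{equation}
The last term on the left is omitted when $N = \infty$. It is also omitted when $N=n$, in which case $\Psi$ must be constant.
\end{defn*}

Condition (\ref{eq:CD}) goes back to Bakry and \'Emery \cite{BE}. For $\rho > 0$ and $N \geq n$, its sharp isoperimetric consequences are the theorems of Gromov \cite{Gromov}, Bakry--Ledoux \cite{BL} and Bayle \cite{Bayle}. E.~Milman found the sharp inequality for arbitrary $\rho$ and $D$, first for $N \geq n$ in \cite{MilmanSharp} and then for $N<1$ in \cite{MilmanNegative}. Our purpose is to give a simpler proof of the main theorem of \cite{MilmanNegative}, which covers both ranges.

\subsection{Model Jacobians}

We fix $\rho$, $N$ and $D$, and mostly suppress them from the notation.

\begin{defn*}
Let $H \in \Real$. For $N \notin \{1,\infty\}$, let $h_H$ solve:
\[
h_H'' + \frac{\rho}{N-1} h_H = 0 ~,~ h_H(0) = 1 ~,~ h_H'(0) = \frac{H}{N-1} .
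\]
Set $J_H := h_H^{N-1}$ on the component of $\{h_H > 0\}$ containing the origin. Elsewhere, set $J_H := 0$ if $N > 1$ and $J_H := \infty$ if $N<1$. For $N = \infty$, set $J_H(t) := \exp(Ht - \rho t^2/2)$. For $N=1$, set $J_H :\equiv 1$ if $\rho = 0$ and $J_H :\equiv \infty$ otherwise.
\end{defn*}

Thus $J_H : \Real \to [0,\infty]$ is continuous and $J_{-H}(-t) = J_H(t)$. If $N \neq 1$, then on the interval where $0 < J_H < \infty$, the function $\bar m = (\log J_H)'$ satisfies:
\begin{equation} \label{eq:model}
\bar m' = -\rho - \frac{\bar m^2}{N-1} ~,~ \bar m(0) = H ,
\end{equation}
with the usual convention $1/\infty = 0$.

\subsection{Isoperimetric Profiles}

For a Borel set $A \subset M$, write $A_\eps := \{x : d(x,A) < \eps\}$ and $\mu^+(A) := \liminf_{\eps \to 0} \mu(A_\eps \setminus A)/\eps$. The isoperimetric profile is $\I(M,g,\mu)(v) := \inf \{ \mu^+(A) : \mu(A) = v\}$. If $f \geq 0$ has finite positive integral over an interval $L$, we denote by $\J(f,L)(v)$ the analogous infimum for the probability density on $L$ proportional to $f$, taken only over half-lines (the empty set and $\Real$ included).

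Put $\Delta_D := \{(a,b) : a,b > 0 ,\ a+b = D\}$ for finite $D$, and $\Delta_\infty := \{(\infty,\infty)\}$. For $v,w \geq 0$, define:
\begin{equation} \label{eq:G}
\G(v,w) := \inf_{(a,b) \in \Delta_D ,\, H \in \Real} \max \left( \frac{v}{\int_{-a}^0 J_H(t) dt} , \frac{w}{\int_0^b J_H(t) dt} \right) .
\end{equation}
This function is finite, non-decreasing in each variable, and homogeneous of degree one.

\begin{defn*}[Model profiles]
The Gromov--L\'evy and flat profiles are given for $v \in [0,1]$ by:
\begin{align}
\GL_{\rho,N,D}(v) & := \G(v,1-v) , \notag \\
\J_{\rho,N,D}(v) & := \inf_{(a,b) \in \Delta_D} \; \inf_{H \in \Real} \Big\{ \J(J_H,[-a,b])(v) : \int_{-a}^b J_H(t) dt < \infty \Big\} . \label{eq:flat}
\end{align}
The inner infimum in (\ref{eq:flat}) is declared to be $0$ if no $H$ qualifies. When $N=1$, the values of $\GL_{\rho,N,D}$ at $0$ and $1$ are declared to be $0$.
\end{defn*}

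\begin{thm}[{Milman \cite[Theorem 1.2]{MilmanNegative}}] \label{thm:main}
Let $n \geq 1$, $\rho \in \Real$, $N \in (-\infty,\infty]$ and $D \in (0,\infty]$.
\begin{enumerate}
\item If $N \in (-\infty,1) \cup [n,\infty]$ and $(M^n,g,\mu)$ satisfies $\CDD(\rho,N,D)$, then:
\[
\I(M,g,\mu) \geq \GL_{\rho,N,D} .
\]
\item One always has $\J_{\rho,N,D} \geq \GL_{\rho,N,D}$, with equality if $D = \infty$ or $N \notin (0,1)$. In these cases, the lower bound in Part (1) may therefore be replaced by $\J_{\rho,N,D}$.
\end{enumerate}
\end{thm}

\subsection{Previous Proofs}

We know of two routes to Part (1). The one in \cite{MilmanSharp,MilmanNegative} follows Gromov, and applies the Heintze--Karcher inequality \cite{HK} to the boundary of an isoperimetric minimizer. It needs the existence of minimizers and their regularity, in the interior and at $\partial M$, from Geometric Measure Theory.

The second route is Klartag's needle decomposition \cite{Klartag}, which is the closest antecedent of this work. It was extended by Cavalletti--Mondino \cite{CM} and Ohta \cite{Ohta}, and extended and partly simplified by Assouline \cite{Assouline} (see also \cite{AM}). There one starts from a Kantorovich potential and establishes its regularity along transport rays. One then disintegrates $\mu$ over the rays, shows that the conditional measures inherit (\ref{eq:CD}), and proves that the given set has the same measure on almost every ray. Finally, one invokes the isoperimetric inequality for Borel subsets of a weighted interval.

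\subsection{A Three-Set Inequality}

We will deduce Part (1) from the following estimate, whose form is familiar from the work of Lov\'asz and Simonovits \cite{LS} on convex bodies.

\begin{thm} \label{thm:three}
Let $(M^n,g,\mu)$ satisfy $\CDD(\rho,N,D)$ with $N \in (-\infty,1) \cup [n,\infty]$. Then any two disjoint Borel sets $A,B \subset M$ of positive measure satisfy:
\[
1 - \mu(A) - \mu(B) \geq d(A,B) \; \G(\mu(A),\mu(B)) .
\]
\end{thm}

The idea is to read (\ref{eq:G}) as an alternative: whatever $H$ and $(a,b)$ are, either $\int_{-a}^0 J_H \leq v / \G(v,w)$ or $\int_0^b J_H \leq w/\G(v,w)$. Gromov's method uses this alternative once, which is why it needs a hypersurface of constant mean-curvature. We use it separately at each point between $A$ and $B$, with $H$ the weighted Laplacian of a Kantorovich potential at that point. Points of the first kind can be reached by only a limited mass from $A$, and points of the second kind can feed only a limited mass into $B$. Since all of the mass has to cross from $A$ to $B$, the two kinds together must have large measure.

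The use of the potential is due to Klartag, and we retain from the earlier proofs a regularity lemma and a Jacobi field computation. Both are proved in full, and credited, in Section \ref{sec:HK}. What is new, to our knowledge, is the pointwise use of the alternative in Subsection \ref{subsec:three}. It replaces the disintegration, the mass balance on each ray, and the one-dimensional isoperimetric problem.

\section{A Heintze--Karcher Inequality for Lipschitz Functions} \label{sec:HK}

In this section $\CDD(\rho,N,D)$ is in force, with $N \in (-\infty,1) \cup [n,\infty]$.

\subsection{Preliminaries} \label{subsec:prelim}

We first dispose of the boundary, by the usual argument that the interior of a convex set is convex.

\begin{lem} \label{lem:interior}
A minimizing geodesic $\gamma$ with endpoints in $M^\circ$ stays in $M^\circ$.
\end{lem}
\begin{proof}
This is clear for $n=1$. For $n \geq 2$, suppose that $\gamma$ first meets $\partial M$ at time $t$, and extend $(M,g)$ past the boundary near $\gamma(t)$. Take $\eps > 0$ so small that the injectivity radius of the extension at $q = \gamma(t+\eps)$ exceeds $3\eps$. If $\xi$ is close to $-2\eps \dot\gamma(t+\eps)$, then $\exp_q \xi$ is close to the interior point $\gamma(t-\eps)$. It therefore lies in $M$, at distance less than $3\eps$ from $q$. The minimizing geodesic joining $q$ to it in $M$ can only be $s \mapsto \exp_q(s\xi)$, so $\exp_q(\xi/2) \in M$. These midpoints fill a neighborhood of $\gamma(t)$ in the extension, contradicting $\gamma(t) \in \partial M$.
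\end{proof}

So $M^\circ$ is geodesically convex and its Riemannian distance is $d$. Intersecting $A$ and $B$ with $M^\circ$ preserves their measures and does not decrease their distance. Hence, until the end of Subsection \ref{subsec:three}, we may and do assume that $M = M^\circ$. Completeness will not be needed again.

We use the following textbook facts \cite[Chapters 1 and 3]{EGar}, transferred to $M$ by charts. Let $F$ be a locally Lipschitz map from a Borel set $E \subset M$ into a manifold. By the theorems of Lebesgue and Rademacher, almost every $z \in E$ is a density point of $E$ at which $F$ is differentiable relative to $E$. At a density point, for each vector $u$ in a chart, $E$ contains points of the form $z + \tau u + o(\tau)$ as $\tau \to 0$; in particular, $dF(z)$ is unique. If $F$ maps into $M$, the area formula gives:
\begin{equation} \label{eq:area}
\mu(F(E)) \leq \int_E |\det dF| \, \frac{\Psi \circ F}{\Psi} \, d\mu .
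\end{equation}

\subsection{Rays}

Fix a $1$-Lipschitz function $\varphi : M \to \Real$. A \emph{ray} is a non-constant unit-speed geodesic $\gamma$ with $\varphi(\gamma(t)) - \varphi(\gamma(s)) = t-s$ for all $s,t$ in its domain. Rays are minimizing, so their length is at most $D$. If $\varphi$ is differentiable at a point $\gamma(t)$ of a ray, possibly an endpoint, then $\nabla \varphi(\gamma(t)) = \dot\gamma(t)$, because $|\nabla \varphi| \leq 1$ and $g(\nabla\varphi,\dot\gamma) = 1$.

Let $X$ be the Borel set where $\varphi$ is differentiable with $|\nabla \varphi| = 1$. For $z \in X$, put:
\[
T_t z := \exp_z(t \nabla \varphi(z)) ~,~ L_z := \{ t \in \Real : T_t z \text{ is defined and } \varphi(T_t z) = \varphi(z) + t \} .
\]
Since $\varphi$ is $1$-Lipschitz, $L_z$ is an interval; it contains $0$ and has length at most $D$. The set $\{(z,t) : t \in L_z\}$ is Borel, and $(z,t) \mapsto T_t z$ is a Borel map on it. By the previous paragraph:
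\begin{equation} \label{eq:reverse}
t \in L_z \text{ and } y = T_t z \in X \;\; \Rightarrow \;\; -t \in L_y \text{ and } T_{-t} y = z .
\end{equation}
For $r>0$, let $R_r$ be the set of points $\gamma(0)$, where $\gamma : [-r,r] \to M$ is a ray, and let $R := \bigcup_{r>0} R_r$.

The Lipschitz bound in the next lemma is classical in the theory of Monge's problem \cite{CFM,FM}, and its derivation from (\ref{eq:taylor}) is standard in weak KAM theory (see Fathi \cite{Fathi}). A stronger statement is obtained in \cite{Klartag} using Whitney's extension theorem.

\begin{lem} \label{lem:regular}
For each $r>0$, $R_r$ is a Borel subset of $X$, and $\nabla \varphi$ is locally Lipschitz on $R_r$. At almost every $z \in R_r$, the covariant derivative $Q_z : T_z M \to T_z M$ of $\nabla\varphi|_{R_r}$ is symmetric and satisfies $Q_z \nabla\varphi(z) = 0$.
\end{lem}
\begin{proof}
Fix $o \in M$. Choose $\eps \in (0,r]$ so that the geodesic ball $B(o,3\eps)$ is relatively compact and $d$ is smooth off the diagonal of $B(o,3\eps)^2$. Let $\Omega \subset B(o,\eps/4)$ be a coordinate ball centered at $o$, relatively compact in its chart. If $\gamma : [-r,r] \to M$ is a ray with $z = \gamma(0) \in \Omega$, then for all $y \in \Omega$:
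\[
\varphi(z) + \eps - d(y,\gamma(\eps)) \leq \varphi(y) \leq \varphi(z) - \eps + d(y,\gamma(-\eps)) .
\]
At $y=z$, both bounds have value $\varphi(z)$ and gradient $\dot\gamma(0)$. Their second derivatives on $\Omega$ are bounded independently of $\gamma$, as $\gamma(\pm \eps)$ lie in $B(o,2\eps)$ at distance at least $\eps/2$ from $\Omega$. Writing $p(z)$ for the covector dual to $\dot\gamma(0)$, we get in coordinates:
\begin{equation} \label{eq:taylor}
|\varphi(y) - \varphi(z) - p(z) \cdot (y-z)| \leq C |y-z|^2 \;\;\; \forall z \in R_r \cap \Omega ,\ y \in \Omega .
\end{equation}
Hence $z \in X$ and $d\varphi(z) = p(z)$. In particular, $R_r = \{z \in X : \pm r \in L_z\}$ is Borel.

Let $z,z' \in R_r$ lie in the ball concentric with $\Omega$ of a third of its radius, and let $|u| = |z-z'|$. Combining (\ref{eq:taylor}) for the pairs $(z,z+u)$, $(z',z+u)$ and $(z',z)$ gives $|(p(z) - p(z')) \cdot u| \leq 6C|u|^2$. Thus $|p(z) - p(z')| \leq 6C|z-z'|$.

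Now let $z \in \Omega$ be a density point of $R_r$ at which $p$ has a derivative $P$. Given a closed polygon $u_0,\ldots,u_k = u_0$ in $\Real^n$, pick $z_i = z + \tau u_i + o(\tau)$ in $R_r$, with $z_k = z_0$. Summing (\ref{eq:taylor}) around the loop, we find:
\[
\Big| \sum_i (p(z_i) - p(z)) \cdot (z_{i+1} - z_i) \Big| \leq C \sum_i |z_{i+1} - z_i|^2 .
\]
Dividing by $\tau^2$ and letting $\tau \to 0$ yields $| \sum_i P u_i \cdot (u_{i+1} - u_i) | \leq C \sum_i |u_{i+1} - u_i|^2$. Taking finer and finer polygons inscribed in a circle, we see that $\oint Pu \cdot du = 0$ over every circle. So $P$ is symmetric, and hence so is $Q_z$, the Christoffel symbols being symmetric. Finally, differentiating $|\nabla\varphi|^2 = 1$ on $R_r$ shows that the image of $Q_z$ is orthogonal to $\nabla \varphi(z)$. By symmetry, $Q_z \nabla\varphi(z) = 0$.
\end{proof}

The sets $R_r$ are nested, so up to null sets $Q_z$ does not depend on $r$. We fix a Borel function $H_\varphi : R \to \Real$ such that almost everywhere:
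\[
H_\varphi(z) = \tr Q_z + g(\nabla \log \Psi(z) , \nabla \varphi(z)) .
\]

\subsection{Volume Comparison}

The following computation is that of Heintze--Karcher \cite{HK}, in the weighted form of Bayle \cite{Bayle} and Morgan \cite{Morgan}. Its validity for $N<1$ was observed in \cite{MilmanNegative} and \cite{Klartag}.

\begin{lem} \label{lem:jacobi}
Let $\gamma : [0,t] \to M$ be a unit-speed geodesic, and let $Q$ be a symmetric operator on $T_{\gamma(0)} M$ with $Q \dot\gamma(0) = 0$. Let $Y(s)\xi$ be the Jacobi field with initial value $\xi$ and initial derivative $Q\xi$, written in a parallel orthonormal frame. If $Y(s)$ is invertible for all $s \in [0,t)$, then $j(s) := \det Y(s) \, \Psi(\gamma(s))/\Psi(\gamma(0))$ satisfies:
\[
0 \leq j(t) \leq J_H(t) ~,~ \text{where } H := \tr Q + (\log \Psi \circ \gamma)'(0) .
\]
\end{lem}
\begin{proof}
If $N=1$, then $n=1$ and $j \equiv 1 \leq J_H$, so assume $N \neq 1$. On $[0,t)$, the matrix $U = Y'Y^{-1}$ solves $U' + U^2 + K = 0$ with $U(0) = Q$, where $K$ is the symmetric curvature operator along $\gamma$, of trace $\Ric_g(\dot\gamma,\dot\gamma)$. By uniqueness, $U$ is symmetric. Also $U \dot\gamma = 0$, since $Y(s)\dot\gamma(0) = \dot\gamma(s)$. Hence $(\tr U)^2 \leq (n-1) \tr (U^2)$.

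Set $\alpha = \tr U$, $\beta = (\log \Psi \circ \gamma)'$ and $m = (\log j)' = \alpha + \beta$. By (\ref{eq:CD}):
\begin{equation} \label{eq:riccati}
m' \leq -\rho - \frac{\alpha^2}{n-1} - \frac{\beta^2}{N-n} \leq -\rho - \frac{m^2}{N-1} .
\end{equation}
Here the $\alpha$-term is absent if $n=1$ (when $\alpha = 0$), and the $\beta$-term is absent if $N=n$ (when $\beta = 0$). In these cases, and if $N=\infty$, the second inequality is trivial. Otherwise its two sides differ by:
\[
\frac{((N-n)\alpha - (n-1)\beta)^2}{(n-1)(N-n)(N-1)} ,
\]
which is non-negative because $N<1$ or $N>n$.

Let $t' \leq t$ be maximal such that $0 < J_H < \infty$ on $[0,t')$. On that interval, (\ref{eq:model}) and (\ref{eq:riccati}) give $(m - \bar m)' \leq -\frac{m + \bar m}{N-1}(m - \bar m)$, while $m(0) = \bar m(0)$. Hence $m \leq \bar m$, and so $j \leq J_H$ on $[0,t']$. If $t' < t$, then $j(t') > 0$ rules out $J_H(t') = 0$, and therefore $J_H = \infty$ from $t'$ onward. In either case $j(t) \leq J_H(t)$, and $j(t) \geq 0$ by continuity.
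\end{proof}

\begin{prop} \label{prop:HK}
For every $t \neq 0$ and every Borel set $E \subset \{z \in R : t \in L_z\}$:
\[
\mu(T_t E) \leq \int_E J_{H_\varphi(z)}(t) \, d\mu(z) .
\]
\end{prop}
\begin{proof}
Replacing $\varphi$ by $-\varphi$ if necessary, we may assume $t>0$. Splitting $E$ into countably many pieces, we may assume $E \subset R_r$. By Lemma \ref{lem:regular}, the maps $T_s$, $s \in [0,t]$, are then locally Lipschitz on $E$.

Let $z$ be a density point of $E$ at which $Q_z$ exists and is as in that lemma. By the chain rule, $T_s|_E$ is differentiable at $z$ for every $s \in [0,t]$, and its derivative is the operator $Y(s)$ associated with $Q_z$ in Lemma \ref{lem:jacobi}. For $s<t$ we have $T_s E \subset R_{\min(r,t-s)}$. So by (\ref{eq:reverse}) and Lemma \ref{lem:regular}, $T_s|_E$ has the locally Lipschitz inverse $T_{-s}$. As $z$ is a density point, this forces $Y(s)$ to be invertible. Lemma \ref{lem:jacobi} therefore bounds the integrand in (\ref{eq:area}), for $F = T_t$, by $J_{H_\varphi(z)}(t)$ at almost every $z \in E$.
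\end{proof}

\section{Isoperimetric Inequalities}

\subsection{Proof of Theorem \ref{thm:three}} \label{subsec:three}

We require Kantorovich duality in the following form \cite[Theorem 5.10 and Particular Case 5.16]{Villani}.

\begin{thm*}[Kantorovich]
Given two Borel probability measures on a compact metric space, there exist a coupling $\pi$ of them and a $1$-Lipschitz function $\varphi$ such that $\varphi(y) - \varphi(x) = d(x,y)$ for $\pi$-almost every $(x,y)$.
\end{thm*}

\begin{proof}[Proof of Theorem \ref{thm:three}]
By inner regularity of $\mu$, and the monotonicity and homogeneity of $\G$, it is enough to treat compact $A$ and $B$. Write $v = \mu(A)$, $w = \mu(B)$ and $\G = \G(v,w)$; we may assume $\G > 0$. Take $\pi$ and $\varphi$ as above for the measures $\mu|_A / v$ and $\mu|_B / w$ on $A \cup B$. Extend $\varphi$ to a $1$-Lipschitz function on $M$, and adopt the notation of Section \ref{sec:HK}.

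\medskip
\noindent\textbf{The two classes.} Let $S := R \setminus (A \cup B)$, and for $z \in S$ put:
\[
V_-(z) := \int_{L_z \cap (-\infty,0)} J_{H_\varphi(z)}(t) dt ~,~ V_+(z) := \int_{L_z \cap (0,\infty)} J_{H_\varphi(z)}(t) dt .
\]
The interval $L_z$ has length at most $D$ and contains $0$ in its interior, so $L_z \subset [-a,b]$ for some $(a,b) \in \Delta_D$. By (\ref{eq:G}), either $V_-(z) \leq v/\G$ or $V_+(z) \leq w/\G$. We may thus partition $S$ into two Borel sets $S_-$ and $S_+$ with:
\[
V_- \leq v / \G \text{ on } S_- ~,~ V_+ \leq w/\G \text{ on } S_+ .
\]
For $x,y \in X$, consider the time spent in $S_-$ by the ray leaving $x$, and the time spent in $S_+$ by the ray arriving at $y$:
\begin{align*}
\tau_-(x) & := |\{ t > 0 : t \in L_x ,\ T_t x \in S_- \}| , \\
\tau_+(y) & := |\{ t > 0 : -t \in L_y ,\ T_{-t} y \in S_+ \}| .
\end{align*}
Extended by zero outside $X$, these are Borel functions on $M$.

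\medskip
\noindent\textbf{Upper bound.} Fix $t>0$. By (\ref{eq:reverse}), the set of $y \in X$ with $-t \in L_y$ and $T_{-t} y \in S_+$ is contained in $T_t \{ z \in S_+ : t \in L_z\}$. By Proposition \ref{prop:HK}, its measure is at most $\int_{S_+} 1_{L_z}(t) J_{H_\varphi(z)}(t) \, d\mu(z)$. We integrate over $t>0$, and argue in the same way for $S_-$ with time reversed, to obtain:
\begin{equation} \label{eq:upper}
\int_M \tau_+ \, d\mu \leq \int_{S_+} V_+ \, d\mu \leq \frac{w}{\G} \mu(S_+) ~,~ \int_M \tau_- \, d\mu \leq \int_{S_-} V_- \, d\mu \leq \frac{v}{\G} \mu(S_-) .
\end{equation}

\medskip
\noindent\textbf{Lower bound.} The marginals of $\pi$ are absolutely continuous. So for $\pi$-almost every $(x,y) \in A \times B$, the function $\varphi$ is differentiable at $x$ and at $y$, and $\varphi(y) - \varphi(x) = d(x,y) =: \ell$. A minimizing geodesic $\gamma : [0,\ell] \to M$ from $x$ to $y$ is then a ray, whence $x,y \in X$ and $\gamma(t) = T_t x = T_{t-\ell} y$. Between its last visit to $A$ and its next visit to $B$, which are at least $d(A,B)$ apart, $\gamma$ lies in $S = S_- \cup S_+$. Therefore:
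\[
d(A,B) \leq \tau_-(x) + \tau_+(y) .
\]
Integrating against $\pi$ and using (\ref{eq:upper}), we conclude that:
\[
d(A,B) \leq \frac{1}{v} \int_A \tau_- \, d\mu + \frac{1}{w} \int_B \tau_+ \, d\mu \leq \frac{\mu(S_-) + \mu(S_+)}{\G} \leq \frac{1-v-w}{\G} . \qedhere
\]
\end{proof}

\subsection{Elementary Properties of $J_H$}

It remains to compare the two model profiles, which is a matter of calculus. We follow the crossing argument of \cite[Section 3]{MilmanNegative}. For $b \in (0,\infty]$, write $\Phi_b(H) := \int_0^b J_H(t) dt$, and note that $\int_{-a}^0 J_H(t) dt = \Phi_a(-H)$.

\begin{lem} \label{lem:Phi}
Let $N \neq 1$, and regard $\Phi_b$ as a map from $\Real$ to $(0,\infty]$.
\begin{enumerate}
\item $\Phi_b$ is non-decreasing, lower semi-continuous, and tends to $\infty$ as $H \to \infty$.
\item $\Phi_b$ is continuous if $b < \infty$ and $N \notin (0,1)$, and also if $b = \infty$ and $\rho > 0$.
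\item If $\rho \leq 0$, then $\Phi_\infty(0) = \infty$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) For finite $N$, write $h_H = c + \frac{H}{N-1} s$, where $c$ and $s$ solve the same equation with initial data $(1,0)$ and $(0,1)$. Let $\ell \in (0,\infty]$ be the first positive zero of $s$. On $(0,\ell)$ we have $(h_H/s)' = -1/s^2 < 0$, and $h_H(\ell) = -1$ if $\ell < \infty$. Hence $J_H(t) = \max(h_H(t),0)^{N-1}$ for $t \in (0,\ell)$, while $J_H(t)$ is independent of $H$ for $t \geq \ell$. Thus for $t>0$, $J_H(t)$ is continuous and non-decreasing in $H$, and it tends to $\infty$ with $H$ when $t < \ell$. The same is true for $N=\infty$, with $\ell = \infty$. The assertion follows from Fatou's lemma.

(2) By (1) and dominated convergence, it suffices to show that $\{\Phi_b < \infty\}$ is open. For $N>1$ this set is $\Real$. Suppose $N \leq 0$ and $b<\infty$. The zeros of $h_H$ are simple and $N-1 \leq -1$, so $\Phi_b(H)$ is finite exactly when $h_H > 0$ on $[0,b]$, which is an open condition. Lastly, suppose $N<1$, $b=\infty$ and $\rho>0$. With $\kappa = \sqrt{\rho/(1-N)}$, we have:
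\begin{equation} \label{eq:cosh}
h_H(t) = \cosh(\kappa t) - \frac{H}{(1-N)\kappa} \sinh(\kappa t) ,
\end{equation}
and $\Phi_\infty(H)$ is finite exactly when $H < (1-N)\kappa$.

(3) If $\rho \leq 0$, then $J_0 \geq 1$ everywhere.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Both model profiles vanish at $v \in \{0,1\}$, by their definitions and Lemma \ref{lem:Phi} (1). We therefore fix $v \in (0,1)$.

\medskip
\noindent\textbf{Part (1).} Let $\mu(A) = v$. We may assume $\mu^+(A) < \infty$, so that $\theta_\eps := (1-\mu(A_\eps))/(1-v)$ increases to $1$ as $\eps \to 0$. For small $\eps$, Theorem \ref{thm:three} applied to $A$ and $B = M \setminus A_\eps$ gives:
\[
\frac{\mu(A_\eps \setminus A)}{\eps} \geq \G(v,\theta_\eps(1-v)) \geq \theta_\eps \, \G(v,1-v) .
\]
Letting $\eps \to 0$ yields $\mu^+(A) \geq \GL_{\rho,N,D}(v)$.

\medskip
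\noindent\textbf{Part (2).} If $N=1$, both profiles equal $1/D$ when $\rho = 0$, and $0$ otherwise. Let $N \neq 1$ and fix $(a,b) \in \Delta_D$. Denote by $\iota$ the inner infimum in (\ref{eq:flat}), and set:
\[
f_-(H) := \frac{\Phi_a(-H)}{v} ~,~ f_+(H) := \frac{\Phi_b(H)}{1-v} ~,~ \lambda := \sup_{H \in \Real} \min(f_-(H),f_+(H)) .
\]
Then $\J_{\rho,N,D}(v)$ and $\GL_{\rho,N,D}(v)$ are the infima over $(a,b)$ of $\iota$ and $1/\lambda$, respectively. It is thus enough to show that $\iota \geq \GL_{\rho,N,D}(v)$ always, and that $\iota \leq 1/\lambda$ if $D = \infty$ or $N \notin (0,1)$.

Suppose first that $f_-$ and $f_+$ are never both finite, so that $\iota = 0$. For each finite $k$, the sets $\{f_- \leq k\}$ and $\{f_+ \leq k\}$ are disjoint. By Lemma \ref{lem:Phi} (1), they are closed and neither is all of $\Real$, so by connectedness they do not cover $\Real$. Hence $\lambda = \infty$ and $\GL_{\rho,N,D}(v) = 0$, and both claims hold.

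Suppose now that $f_-(H_1)$ and $f_+(H_1)$ are finite for some $H_1$. Whenever $J_H$ is integrable on $[-a,b]$, its normalization is a one-dimensional $\CDD(\rho,N,D)$ space by (\ref{eq:model}), with $M^\circ = \{t \in (-a,b) : 0 < J_H(t) < \infty\}$. Part (1) with $n=1$ then gives $\iota \geq \GL_{\rho,N,D}(v)$.

For the second claim, note that if $D = \infty$, the existence of $H_1$ forces $\rho > 0$, by Lemma \ref{lem:Phi} (1) and (3). So if $D=\infty$ or $N \notin (0,1)$, both $f_-$ and $f_+$ are continuous. Now $f_+$ increases to $\infty$ as $H \to \infty$ and is finite for $H \leq H_1$, while $f_-$ increases to $\infty$ as $H \to -\infty$ and is finite for $H \geq H_1$. Consequently the two functions take a common finite value at some $H_0$, and by monotonicity this value is $\lambda$. Then $\int_{-a}^b J_{H_0}(t) dt = \lambda$. For the density $J_{H_0}/\lambda$ on $[-a,b]$, the half-line $(-\infty,0)$ has measure $v$ and boundary measure $1/\lambda$. Hence $\iota \leq 1/\lambda$.
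\end{proof}

\section{Concluding Remarks}

\subsection{The model space of negative dimension}

Let $N<1$, $\rho>0$ and $D=\infty$. By (\ref{eq:cosh}), $J_H$ is integrable on $\Real$ exactly when $|H| < (1-N)\kappa$, and it is then a multiple of a translate of $\cosh^{N-1}(\kappa t)$. Theorem \ref{thm:main} thus reduces to comparison with the single model space discovered in \cite{MilmanNegative}:
\[
\I(M,g,\mu) \geq \J(\cosh^{N-1}(\kappa t),\Real) .
\]

\subsection{Transport density}

The derivation of (\ref{eq:upper}) applies to any Borel subset $S$ of $R$. It shows that the $\pi$-average time spent in a Borel set $E$ by the transport geodesics is at most $\mu(E)/\G(v,w)$. In other words, the transport density between $\mu|_A/v$ and $\mu|_B/w$ is bounded by $1/\G(v,w)$ relative to $\mu$. See \cite{Santambrogio} and the references therein for earlier $L^p$ and $L^\infty$ bounds on Euclidean transport densities.

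\subsection{Scope}

The proof of Theorem \ref{thm:three} works on any geodesically convex manifold without boundary, complete or not, with a positive $C^2$ probability density. On the other hand, it is tailored to isoperimetry. The needle decomposition also reduces many other inequalities to dimension one, and we make no such claim for the present argument.

\end{document}
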